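\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb R}
\newcommand{\Ee}{\mathbb E}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\Leb}{\operatorname{Leb}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of the Coupling Property]{\bfseries A Short Proof of the Coupling Property of L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schilling and Wang proved that if the jump measure of a L\'evy process overlaps uniformly with its small translates, then the transition probabilities started at $x$ and $y$ are within $C(1+|x-y|)/\sqrt t$ of each other in total variation. We derive this in a few lines from the variance of the Poisson distribution, with an explicit constant. The same argument in discrete time gives their necessary and sufficient condition for the coupling property.
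\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{section1}

Couplings are a standard way to express that a Markov process forgets its starting point. A Markov process on $\R^d$ with transition function $P_t(x,\cdot)$ has the \emph{coupling property}, or admits a \emph{successful coupling}, if two copies with arbitrary initial laws can be realized on one probability space so that they meet in finite time almost surely. By the general theory of coupling \cite{Li,T}, this happens if, and only if,
\begin{equation}\label{eq:tv}
    \lim_{t\to\infty}\|\alpha P_t-\beta P_t\|_{\var}=0
    \qquad\text{for all probability measures }\alpha,\beta\text{ on }\R^d.
\end{equation}
Here $\|\sigma\|_{\var}=\sup_{|f|\le1}\big|\int f\,d\sigma\big|$ for a finite signed measure $\sigma$. As in \cite{SW}, this equivalence serves only to translate statements about total variation into the language of couplings.

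For L\'evy processes, Schilling and Wang \cite{SW} established \eqref{eq:tv}, with the rate $t^{-1/2}$, under an overlap condition on the jump measure. The purpose of this note is to give a simpler proof of their theorem. It rests on two observations. One additional jump hardly changes the law of the process at a large time; and, under the overlap condition, one additional jump takes two nearby starting points to the same distribution.

Let $(X_t)_{t\ge0}$ be a L\'evy process on $\R^d$ with $X_0=0$, and write $\mu_t$ for the law of $X_t$, so that $P_t(x,\cdot)=\delta_x*\mu_t$. By the L\'evy-Khintchine formula, see \cite[Section 8]{SA}, the characteristic function of $\mu_t$ is $e^{-t\psi}$, where
\begin{equation}\label{eq:LK}
    \psi(u)=-i\,b\cdot u+\frac12\,u\cdot Qu
    +\int\Big(1-e^{iu\cdot z}+\frac{i\,u\cdot z}{1+|z|^2}\Big)\,\nu(dz).
\end{equation}
The L\'evy triplet $(b,Q,\nu)$ consists of a vector, a positive semi-definite matrix and a measure with $\int(1\wedge|z|^2)\,\nu(dz)<\infty$; conversely, every such triplet belongs to a L\'evy process. For $\varepsilon>0$ we define a finite measure $\nu_\varepsilon\le\nu$ by
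$$
    \nu_\varepsilon(B)=
    \begin{cases}
        \nu(B), & \text{if }\nu(\R^d)<\infty;\\
        \nu\big(B\cap\{|z|\ge\varepsilon\}\big), & \text{if }\nu(\R^d)=\infty.
    \end{cases}
$$
The largest measure lying below two finite measures $\rho$ and $\sigma$ is denoted by $\rho\wedge\sigma$. The following is \cite[Theorem 1.1]{SW}, with the constant made explicit.

\begin{theorem}\label{th:main}
Let $(X_t)_{t\ge0}$ be a L\'evy process on $\R^d$ with triplet $(b,Q,\nu)$. Suppose that, for some $\varepsilon,\delta>0$,
\begin{equation}\label{eq:overlap}
    \eta:=\inf_{|a|\le\delta}\nu_\varepsilon\wedge(\delta_a*\nu_\varepsilon)(\R^d)>0.
\end{equation}
Then, with $C=2\max\{1,1/\delta\}/\sqrt\eta$,
\begin{equation}\label{eq:main}
    \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}\le\frac{C(1+|x-y|)}{\sqrt t}\wedge2,
    \qquad x,y\in\R^d,\ t>0.
\end{equation}
Consequently, $(X_t)_{t\ge0}$ has the coupling property.
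\end{theorem}

\begin{remark}
The constant depends on the process and on the dimension only through $\delta$ and $\eta$. The order $t^{-1/2}$ cannot be improved in general, see \cite[Remark 3.1]{W}.
\end{remark}

The proof in \cite{SW} passes to the random walk embedded in a compound Poisson process and constructs the coupling of Mineka and Lindvall-Rogers \cite{M,LR}. It then estimates the coupling time by the reflection principle and the central limit theorem, and averages over the number of jumps. The extension to Ornstein-Uhlenbeck processes in \cite{SW2} follows the same plan, and Murphy's treatment of random walks on groups \cite{Mu} also builds a coupling and estimates a hitting time. The refined basic coupling of \cite{LW,LSW} is a continuous-time counterpart, realized by a system of stochastic differential equations. Our proof of \eqref{eq:main} needs no coupling construction, no hitting time and no limit theorem.

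Closest to our argument is that of F.-Y.\ Wang \cite[Theorem 3.1]{W}, and the idea of inserting one jump and estimating its cost by a variance is taken from there. Wang uses the Mecke formula on path space to prove \eqref{eq:main} for Ornstein-Uhlenbeck processes. He assumes that $\nu(dz)\ge\rho_0(z)\,dz$ with $1/\rho_0$ integrable on some ball, in order to control the density of the translated jump. This is strictly stronger than \eqref{eq:overlap}, see \cite[Section 1]{SW2}. Our Lemma \ref{le:jump} is not new either: it is a form of a standard smoothness estimate in compound Poisson approximation, see \cite[Section 4.1]{R2} and the references given there. What we add is the choice of the inserted jump. If it is drawn from the overlap $\nu_\varepsilon\wedge(\delta_a*\nu_\varepsilon)$, then both this measure and its translate by $-a$ lie below $\nu$. The elementary estimate applies to each of them, and the full theorem follows without densities or analysis on path space.

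Section \ref{section2} contains the entire proof of Theorem \ref{th:main}. Section \ref{section3}, which is not needed for it, treats the general criterion \cite[Theorem 4.1]{SW} by the same method.

\section{The Effect of One Additional Jump}\label{section2}

We will use that convolution with a probability measure does not increase the total variation norm. The following lemma bounds the effect of adding a jump of a kind which the process already makes at rate $m$.

\begin{lemma}\label{le:jump}
Let $\pi$ be a probability measure on $\R^d$ such that $m\pi\le\nu$ for some $m>0$. Then
$$
    \|\pi*\mu_t-\mu_t\|_{\var}\le\frac1{\sqrt{mt}},\qquad t>0.
$$
\end{lemma}

\begin{proof}
The function $\psi(u)-m\int(1-e^{iu\cdot z})\,\pi(dz)$ is again of the form \eqref{eq:LK}, with L\'evy measure $\nu-m\pi\ge0$ and a modified drift. Hence $\mu_t$ has a compound Poisson factor: for some probability measure $\kappa$,
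$$
    \mu_t=\kappa*\sum_{n=0}^\infty p_n\,\pi^{*n},
    \qquad p_n:=e^{-mt}\,\frac{(mt)^n}{n!},\quad \pi^{*0}:=\delta_0.
$$
Convolution with $\pi$ replaces the weight $p_n$ by $p_{n-1}=\frac{n}{mt}\,p_n$, where $p_{-1}:=0$. If $N$ is a Poisson random variable with mean, and hence variance, $mt$, the Cauchy-Schwarz inequality gives
\[
    \|\pi*\mu_t-\mu_t\|_{\var}
    \le\sum_{n=0}^\infty|p_{n-1}-p_n|
    =\frac{\Ee|N-mt|}{mt}
    \le\frac1{\sqrt{mt}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem $\ref{th:main}$]
Let $|a|\le\delta$ and write $\nu_\varepsilon\wedge(\delta_a*\nu_\varepsilon)=m\pi$, where $\pi$ is a probability measure and $m\ge\eta$. Set $\pi':=\delta_{-a}*\pi$. Then $m\pi\le\nu$ and $m\pi'\le\delta_{-a}*\delta_a*\nu_\varepsilon\le\nu$, so Lemma \ref{le:jump} applies to both $\pi$ and $\pi'$. Since $\delta_a*\pi'=\pi$,
$$
    \delta_a*\mu_t-\mu_t=\delta_a*(\mu_t-\pi'*\mu_t)+(\pi*\mu_t-\mu_t),
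$$
and therefore $\|\delta_a*\mu_t-\mu_t\|_{\var}\le2/\sqrt{\eta t}$.

For $x\ne y$ take $k=\lceil|x-y|/\delta\rceil$ and $a=(x-y)/k$. Then
\begin{equation}\label{eq:chain}
    \|P_t(x,\cdot)-P_t(y,\cdot)\|_{\var}
    =\bigg\|\sum_{j=0}^{k-1}\delta_{y+ja}*(\delta_a*\mu_t-\mu_t)\bigg\|_{\var}
    \le k\,\|\delta_a*\mu_t-\mu_t\|_{\var}.
\end{equation}
As $k\le1+|x-y|/\delta$ and the left-hand side never exceeds $2$, this proves \eqref{eq:main}. Integrating \eqref{eq:main} against $\alpha(dx)\,\beta(dy)$, we obtain \eqref{eq:tv} by dominated convergence.
\end{proof}

\section{Extensions: Random Walks and the Coupling Criterion}\label{section3}

In discrete time we replace one step of the walk instead of adding one. Together with the subdivision in \eqref{eq:chain}, the next result gives an explicit form of \cite[Theorem 3.1]{SW}. For more general norm estimates of the type \eqref{eq:step} below, see \cite[Section 4]{R1}.

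\begin{proposition}\label{pr:rw}
Let $\mu$ be a probability measure on $\R^d$, let $a\in\R^d$, and assume that $p:=\mu\wedge(\delta_a*\mu)(\R^d)>0$. Then
$$
    \|\delta_a*\mu^{*n}-\mu^{*n}\|_{\var}\le\frac2{\sqrt{pn}},\qquad n\ge1.
$$
\end{proposition}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent with law $\mu$, and let $S_n$ be their sum. A probability measure $\pi$ with $p\pi\le\mu$ has a $\mu$-density $h$ with $0\le h\le1/p$. Thus, $h(\xi_i)$ has mean $1$ and variance at most $1/p$. For bounded measurable $f$ and each $i$ we have $\int f\,d(\pi*\mu^{*(n-1)})=\Ee[f(S_n)h(\xi_i)]$. Averaging over $i$ yields
\begin{equation}\label{eq:step}
    \|\pi*\mu^{*(n-1)}-\mu^{*n}\|_{\var}
    \le\Ee\bigg|\frac1n\sum_{i=1}^n h(\xi_i)-1\bigg|\le\frac1{\sqrt{pn}}.
\end{equation}
This applies to $\pi:=p^{-1}\big(\mu\wedge(\delta_a*\mu)\big)$ and to $\pi':=\delta_{-a}*\pi$, and the claim follows from
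\[
    \delta_a*\mu^{*n}-\mu^{*n}
    =\delta_a*\big(\mu^{*n}-\pi'*\mu^{*(n-1)}\big)+\big(\pi*\mu^{*(n-1)}-\mu^{*n}\big).\qedhere
\]
\end{proof}

We can now recover \cite[Theorem 4.1]{SW}, with the unspecified constant $C(x,y)$ of that theorem replaced by $C(1+|x-y|)$. For random walks on the line, a bound with this dependence on the shift was obtained by Xia \cite{X} from unimodality and Fourier inversion. The argument for (1)$\Rightarrow$(2) is classical, see \cite[Section 4]{Mu}, where it is attributed to Berbee.

\begin{theorem}\label{th:crit}
For every L\'evy process $(X_t)_{t\ge0}$ on $\R^d$, the following three conditions are equivalent:
\begin{itemize}
\item[(1)] The process has the coupling property.
\item[(2)] There is some $s>0$ such that $\mu_t$ has a non-zero absolutely continuous component for all $t\ge s$.
\item[(3)] The estimate \eqref{eq:main} holds with some constant $C>0$.
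\end{itemize}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). If $\mu_s$ has a non-zero absolutely continuous component, so does $\mu_t=\mu_s*\mu_{t-s}$ for $t\ge s$. Hence, if (2) fails, all $\mu_n$ are singular, and there is a Borel set $A$ with $\Leb(A)=0$ and $\mu_n(A)=1$ for all integers $n\ge1$. By Fubini's theorem, $\int\delta_x*\mu_n(A)\,dx=\Leb(A)=0$. So there is an $x$ with $\delta_x*\mu_n(A)=0$ for all $n\ge1$. Then $\|\delta_x*\mu_n-\mu_n\|_{\var}=2$ for all $n\ge1$, and \eqref{eq:tv} fails.

\medskip
(2)$\Rightarrow$(3). Let $\mu_s(dz)\ge g(z)\,dz$, where $g\ge0$ and $c:=\int g(z)\,dz\in(0,1]$. Since translation is continuous in $L^1$, there is a $\delta>0$ such that
$$
    \mu_s\wedge(\delta_a*\mu_s)(\R^d)
    \ge\int g(z)\wedge g(z-a)\,dz
    =c-\frac12\,\|g-g(\cdot-a)\|_{L^1}\ge\frac c2
$$
for $|a|\le\delta$. If $t\ge s$, then $n:=\lfloor t/s\rfloor\ge t/(2s)$ and $\mu_t=\mu_s^{*n}*\mu_{t-ns}$. By Proposition \ref{pr:rw},
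$$
    \|\delta_a*\mu_t-\mu_t\|_{\var}\le\frac{2}{\sqrt{cn/2}}\le4\sqrt{\frac{s}{ct}},\qquad|a|\le\delta.
$$
For $t<s$ the last expression exceeds $2$, so it is an upper bound for all $t>0$. Now (3) follows from \eqref{eq:chain}.

\medskip
(3)$\Rightarrow$(1). This is the last step in the proof of Theorem \ref{th:main}.
\end{proof}

\end{document}
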